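\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Germ}{\mathcal{G}erm}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{A sharp Liv\v sic type theorem for germs of analytic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study how much regularity Liv\v sic's theorem requires for cocycles of germs of analytic diffeomorphisms of $\C^d$ over a hyperbolic dynamics. H\"older continuity can be replaced by the Dini condition if $d=1$, and by the divergence of a logarithmic integral if $d\geq2$. Examples show that both thresholds are sharp. The second one appears already for matrix-valued cocycles.

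\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$, and let $\mathcal G$ be a topological group. A map $A:X\to\mathcal G$ generates a {\it cocycle}: $A(0,x)$ is the identity, and for $n\geq1$,
\[
A(n,x):=A(T^{n-1}x)\cdots A(x),\qquad A(-n,x):=A(n,T^{-n}x)^{-1}.
\]
One calls $A$ a {\it coboundary} if $A(x)=H(Tx)H(x)^{-1}$ for some continuous $H$. This forces $A(n,p)$ to be the identity whenever $T^np=p$. As in \cite{NP}, we call the latter property the {\it POO condition} (for periodic orbit obstruction). Theorems of Liv\v sic type assert the converse when $T$ is hyperbolic and $A$ is regular enough.

For H\"older cocycles, the converse was proved by Liv\v sic \cite{L} for Abelian groups, by Kalinin \cite{K} for matrices, and by Grabarnik and Guysinsky \cite{GG} for Banach algebras. Navas and Ponce \cite{NP} proved it for the group $\Germ_d$ of germs of biholomorphisms of $(\C^d,0)$. After work of Kocsard and Potrie \cite{KP} in low dimension, Avila, Kocsard and Liu \cite{AKL} proved it for $C^{1+\beta}$ diffeomorphisms of closed manifolds. Below H\"older regularity, the scalar case is understood: Liv\v sic observed that the Dini condition suffices, and Jenkinson and Zhao \cite{JZ} have shown that it is optimal. In this Note we treat this question for $\Germ_d$.

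A {\it modulus} is a continuous, nondecreasing, subadditive function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. A map $f$ from $X$ to a normed space is {\it $\omega$-continuous} if $\|f(x)-f(y)\|\leq C\omega(\dist(x,y))$ for some $C$. We put
\[
\Omega(t):=\int_0^t\frac{\omega(s)}{s}\,ds,\qquad
\mathcal I(\omega):=\int_0^{1/e}\frac{\log\omega(t)}{t\log^2t}\,dt
=\int_1^\infty\frac{\log\omega(e^{-s})}{s^2}\,ds .
\]
The modulus $\omega$ is {\it Dini} if $\Omega$ is finite, in which case $\Omega$ is a modulus too.

\bigskip

\noindent{\bf Main Theorem.} {\em Let $T:X\to X$ be a topologically transitive homeomorphism with the closing property (see \S\ref{linear}), and let $\omega$ be a Dini modulus. Assume that
\[
d=1\qquad\mbox{or}\qquad \mathcal I(\Omega)=-\infty .
\]
If $F:X\to\Germ_d$ is $\omega$-continuous (see \S\ref{germs}) and satisfies the POO condition, then there is an $\Omega$-continuous map $H:X\to\Germ_d$ such that}
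\begin{equation}\label{cohom}
F(x)=H(Tx)\circ H(x)^{-1}\qquad\mbox{for all }x\in X.
\end{equation}

For $\omega(t)=t^\alpha$ we have $\Omega=\omega/\alpha$ and $\mathcal I(\Omega)=-\infty$, so this contains the theorem of \cite{NP}. The hypotheses are sharp in the following sense.

\begin{theo}\label{sharp}
Let $T$ be the full shift on two symbols, and let $\omega$ be a modulus.
\begin{enumerate}
\item If $\omega$ is not Dini, there is an $\omega$-continuous cocycle of positive real numbers that satisfies the POO condition and has unbounded products.
\item If $\mathcal I(\omega)>-\infty$, there is an $\omega$-continuous cocycle $A$ with values in $\mathrm{SL}(2,\R)$ that satisfies the POO condition and has $\sup_x\|A(n,x)\|\geq e^{n/2}$ for all $n\geq1$.
\end{enumerate}
These are not coboundaries in $\Germ_d$, for $d\geq1$ and $d\geq2$ respectively.
\end{theo}

Call $\omega$ {\it admissible in dimension $d$} if, for every $T$ as in the Main Theorem, every $\omega$-continuous $\Germ_d$-valued cocycle satisfying the POO condition is a coboundary.

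\begin{coro}\label{iff}
A modulus $\omega$ is admissible in dimension $1$ if and only if it is Dini. In each dimension $d\geq2$:
\begin{enumerate}
\item if $\omega^\theta$ is Dini for some $\theta\in(0,1)$, for instance if $\omega(t)=O(|\log t|^{-\beta})$ with $\beta>1$, then $\omega$ is admissible if and only if $\mathcal I(\omega)=-\infty$;
\item for an arbitrary $\omega$, all the powers $\omega^\alpha$ with $0<\alpha\leq1$ are admissible if and only if they are all Dini and $\mathcal I(\omega)=-\infty$.
\end{enumerate}
\end{coro}

\pf If $\omega^\theta$ is Dini, then $\Omega\leq C\omega^{1-\theta}$ on $[0,1]$, so $\mathcal I(\omega)=-\infty$ implies $\mathcal I(\Omega)=-\infty$. Now apply the two theorems. For the last item, use the preceding one for $\omega^\alpha$, with $\theta=1/2$. \fin

For example, when $d\geq2$, the modulus given near $0$ by
\[
\omega(t)=t^{\,1/(\log\log(1/t))^{\gamma}},\qquad\gamma>0,
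\]
is admissible exactly for $\gamma\leq1$. The moduli $\exp(-|\log t|^\theta)$, $0<\theta<1$, are admissible only in dimension $1$. We leave undecided, for $d\geq2$, the Dini moduli with $\mathcal I(\omega)=-\infty<\mathcal I(\Omega)$. These are very irregular: no power $\omega^\theta$ with $\theta<1$ is Dini.

The first part of Theorem \ref{sharp} is known in greater generality \cite{JZ}. The second should be compared with Bochi's example \cite{B} of a continuous cocycle whose Lyapunov exponents are not approximated by periodic ones. In our example the periodic data are trivial, and the modulus is any prescribed one with $\mathcal I(\omega)>-\infty$. The same construction shows that $C^{1+\beta}$ cannot be replaced by $C^1$ in \cite{AKL}; see Proposition \ref{C1}.

The proofs in \cite{K} and \cite{NP} rely on H\"older continuity. The first needs exponentially small errors to absorb the constants of Oseledets' theory. The second needs solutions of scalar equations to be as regular as their data. We use neither result. The linear part is handled by an elementary induction, which also gives a short proof of Kalinin's theorem. The nonlinear part is handled on shrinking domains, with weights borrowed from the approach of Nagumo \cite{Na} and Nirenberg \cite{Ni} to the Cauchy--Kovalevskaya theorem.

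\subsection{Liv\v sic's theorem for linear cocycles}\label{linear}

{\it Topological transitivity} means that some point $x_0$ has a dense forward orbit. As $T$ is a homeomorphism, every tail of this orbit is dense. By the {\it closing property} we mean that there are $c\geq1$ and $\lambda,\delta_0>0$ such that, whenever $k\geq1$ and $\delta:=\dist(x,T^kx)<\delta_0$, some point $p=T^kp$ satisfies
\[
\dist(T^jx,T^jp)\leq c\,\delta\,e^{-\lambda\min\{j,k-j\}},\qquad0\leq j\leq k.
\]
This is part of the property assumed in \cite{K,NP}. It holds for Anosov diffeomorphisms and subshifts of finite type. We first record a form of specification.

\begin{lema}\label{spec}
There are $C_0>0$ and $N_0\geq1$ with the following property. For all $x\in X$, $n\geq1$ and $m\geq0$, there are $0\leq l\leq2m+N_0$ and $p=T^{n+l}p$ such that
\[
\dist(T^jx,T^jp)\leq C_0\,e^{-\lambda(m+\min\{j,n-j\})},\qquad0\leq j\leq n.
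\]
\end{lema}

\pf It suffices to treat $m=0$, and then to apply this case to $T^{-m}x$ and $n+2m$. Fix $\eta>0$ with $6c\eta<\delta_0$. Let $N_0$ be such that $x_0,\dots,T^{N_0}x_0$ contains two consecutive $\eta$-dense stretches. Then there are $w=T^ax_0$ and $1\leq l\leq N_0$ with $\dist(w,T^nx)\leq\eta$ and $\dist(T^lw,x)\leq\eta$. Choose $b\geq a+n+N_0$ so that $\dist(T^{b+j}x_0,T^jx)\leq\eta e^{-\lambda n}$ for $0\leq j\leq n$, and let $k:=b+n-a$.

Since $\dist(w,T^kw)\leq2\eta$, the closing property gives a point $q=T^kq$ shadowing $w$. The point $z:=T^{-n}q$ satisfies
\[
\dist(T^jz,T^jx)\leq3c\eta\,e^{-\lambda(n-j)}\quad(0\leq j\leq n),\qquad
\dist(T^{n+l}z,x)\leq3c\eta .
\]
Hence $\dist(z,T^{n+l}z)\leq6c\eta$. Closing this segment gives $p$, with $C_0=9c^2\eta$. \fin

Until \S\ref{examples}, the modulus $\omega$ is Dini. We set
\[
v_i:=\omega(C_0e^{-\lambda i}),\qquad\tau(m):=\sum_{i\geq m}v_i .
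\]
Monotonicity and subadditivity give
\begin{equation}\label{sum}
\sum_{j\geq0}\omega(\delta e^{-\lambda j})\leq\lambda^{-1}\Omega(e^\lambda\delta),\qquad\tau(m)\leq C'\,\Omega(e^{-\lambda m}),
\end{equation}
for some constant $C'$. In Lemma \ref{spec}, the sum of the numbers $\omega(\dist(T^jx,T^jp))$ over $0\leq j<n$ is at most $2\tau(m)$.

\begin{theo}\label{bounded}
Let $A$ be an $\omega$-continuous map from $X$ to the invertible elements of a unital Banach algebra, satisfying the POO condition. If the algebra is $\C$, or if $\mathcal I(\Omega)=-\infty$, then $\|A(n,x)\|$ is bounded on $\Z\times X$.
\end{theo}

\pf In the scalar case, $\log|A|$ is $\omega$-continuous, with constant $C$ say. Lemma \ref{spec} with $m=0$ bounds its Birkhoff sums by $N_0\sup\big|\log|A|\big|+2C\tau(0)$.

In general, let $C$ be an $\omega$-continuity constant for both $x\mapsto A(x)$ and $x\mapsto A(x)^{-1}$, and put
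\[
M(n):=\sup\{\|A(k,x)\|:x\in X,\ |k|\leq n\}.
\]
Given $x,n,m$, take $p,l$ from Lemma \ref{spec}, and let $\ell:=2m+N_0$. The POO condition gives $A(n,p)=A(l,T^np)^{-1}$, so $\|A(n,p)^{\pm1}\|\leq M(\ell)$. Moreover,
\[
A(n,x)-A(n,p)=\sum_{j=0}^{n-1}A(n-1-j,T^{j+1}x)\big(A(T^jx)-A(T^jp)\big)A(j,p),
\]
and the inverses satisfy a similar identity. Therefore, for all $n\geq1$ and $m\geq0$,
\begin{equation}\label{basic}
M(n)\leq M(\ell)+2C\tau(m)\max_{i+j<n}M(i)M(j).
\end{equation}

This inequality lowers the exponential rate of growth at the cost of doubling the constant. Indeed, suppose that $M(n)\leq Ke^{an}$ for all $n\geq0$, where $a\geq0$, and that $16CK\tau(m)\leq1$. We claim that
\begin{equation}\label{trade}
M(n)\leq2Ke^{a'n}\quad\mbox{for all }n\geq0,\qquad\mbox{where }a':=\max\Big\{0,\,a-\frac1{3\ell}\Big\}.
\end{equation}
For $n\leq\ell$ we have $M(n)\leq e^{1/3}Ke^{a'n}\leq\frac32Ke^{a'n}$. For $n>\ell$, induction and (\ref{basic}) give
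\[
M(n)\leq\tfrac32Ke^{a'\ell}+8C\tau(m)K^2e^{a'n}\leq2Ke^{a'n},
\]
which proves the claim.

Start with $K=1$ and $a=\log M(1)$, and apply (\ref{trade}) repeatedly. At step $i\geq0$ we have $K=2^i$, and we use the least $m_i\geq1$ such that $16C2^i\tau(m_i)\leq1$. The rate then either becomes zero or drops by $1/(6m_i+3N_0)$. Now
\[
2\sum_{i\geq0}\frac1{m_i}\geq\sum_{i\geq0}\sum_{m\geq m_i}\frac1{m^2}
\geq\sum_{m\geq1}\frac1{m^2}\log_2\frac1{16C\tau(m)} .
\]
The last series diverges to $+\infty$, by (\ref{sum}) and $\mathcal I(\Omega)=-\infty$. Hence the rate is zero after finitely many steps. \fin

\subsection{The group $\Germ_d$}\label{germs}

Let $B_r$ be the open Euclidean ball of radius $r$ about $0\in\C^d$. A map $F:X\to\Germ_d$ is {\it continuous}, or {\it $\omega$-continuous}, if it is so as a map to the space of bounded holomorphic maps $B_R\to\C^d$ with the supremum norm, for some $R>0$. By Cauchy's estimates, the $L^2$ norms of \cite{NP} lead to the same notions after a change of radius. The {\it linear part} $A(x):=DF(x)(0)$ inherits $\omega$-continuity and the POO condition. If $F$ is a coboundary, then so is $A$, and its products are bounded.

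We will work with the conjugate cocycles $F_\rho(x)(Z):=\rho^{-1}F(x)(\rho Z)$.

\begin{lema}\label{scale}
Let $F$ be $\omega$-continuous. There is $C\geq1$ such that the following hold for all small $\rho>0$.
\begin{enumerate}
\item The germs $F_\rho(x)^{\pm1}$ extend holomorphically to $B_3$. For $Y,Z\in B_3$, one has $Y=F_\rho(x)(Z)$ if and only if $Z=F_\rho(x)^{-1}(Y)$.
\item If $E$ is $F_\rho(y)^{-1}\circ F_\rho(x)$ or $F_\rho(y)\circ F_\rho(x)^{-1}$, then $E$ extends to $B_3$, and there both $|E(Z)-Z|$ and $\|DE(Z)-I\|$ are at most $C\omega(\dist(x,y))$.
\end{enumerate}
Moreover, for each fixed $k\in\Z$, as $\rho\to0$, the germs $F_\rho(k,x)$ extend to $B_3$ and converge there to $A(k,x)$, together with their derivatives and uniformly in $x$.
\end{lema}

\pf The matrices $A(x)^{\pm1}$ are bounded. By Cauchy's estimates, $\|A(x)^{-1}DF(x)-I\|\leq1/2$ on a ball independent of $x$. So the maps $F(x)$ are uniformly bi-Lipschitz on this ball, and their images contain a fixed ball. This gives the first item. It also gives $|E(Z)-Z|=O(\omega(\dist(x,y)))$ on a fixed ball for $\rho=1$, hence the same bound for $DE-I$ on a smaller one. The bound on $DE-I$ survives rescaling, and $E(0)=0$, which proves the second item. The last assertion is Taylor's formula. \fin

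\subsection{Proof of the Main Theorem}

\paragraph{A first reduction.} By Theorem \ref{bounded}, there is $M\geq1$ such that $\|A(n,x)\|\leq M$ for all $n\in\Z$ and $x\in X$. From now on we use only this bound, the Dini condition and the POO condition.

Let $C$ be given by Lemma \ref{scale}, and set
\[
L:=4M,\qquad\varepsilon:=1/(20L^2).
\]
Let $\Lambda\geq8CL^2$ be a large constant, depending only on $C$ and $L$, to be specified below. Next choose $m$ with $\Lambda\tau(m)\leq1$. Finally, replace $F$ by $F_\rho$, with $\rho$ so small that Lemma \ref{scale} applies and
\begin{equation}\label{short}
\|DF(k,x)\|\leq2M,\quad\|D^2F(k,x)\|\leq\varepsilon\quad\mbox{on }B_3,\ \mbox{ for }|k|\leq2m+N_0,\ x\in X.
\end{equation}

\paragraph{Shrinking domains.} For $j\geq0$, put $w_j:=v_{m+j}$ and $r_j:=1+\Lambda\tau(m+j)\in(1,2]$. Given $n\in\Z$ and $x\in X$, consider the open set of points $Z$ whose successive iterates $Z_t=F(t,x)(Z)$, for $t$ between $0$ and $n$, all lie in $B_{r_{|n|}}$. Let $U(n,x)$ be its connected component containing $0$. The {\it margin} of $Z\in U(n,x)$ is
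\[
\mu_n(Z):=r_{|n|}-\max_t|Z_t|\in(0,2];
\]
the base point will be clear from the context. Two facts are immediate.
\begin{itemize}
\item[(a)] $F(n,x)$ maps $U(n,x)$ biholomorphically onto $U(-n,T^nx)$ and preserves margins.
\item[(b)] If $j$ is between $0$ and $n$, then $U(n,x)\subset U(j,x)$ and $\mu_j\geq\mu_n+r_{|j|}-r_{|n|}$.
\end{itemize}

\begin{lema}\label{key}
For all $n\in\Z$, $x\in X$ and $Z\in U(n,x)$,
\[
\|DF(n,x)(Z)\|\leq L,\qquad\|D^2F(n,x)(Z)\|\leq\mu_n(Z)^{-1/2}.
\]
\end{lema}

\pf We use induction on $|n|$, the case $n=0$ being trivial. Once the lemma is known for all times of absolute value at most $|j|$, we have a third fact.
\begin{itemize}
\item[(c)] If $Z\in U(j,x)$ and $L|Z'-Z|<\mu_j(Z)$, then $Z'\in U(j,x)$ and $\mu_j(Z')\geq\mu_j(Z)-L|Z'-Z|$.
\end{itemize}
Indeed, move along the segment from $Z$ to $Z'$. While the point stays in $U(j,x)$, its iterates move at most $L$ times as fast, so the margin cannot reach zero.

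Fix $n\geq1$ and assume the lemma for times of absolute value less than $n$. We prove it for $F(n,x)$ and $F(-n,T^nx)$. Take $p,l$ from Lemma \ref{spec}, let $a:=\lceil n/2\rceil$ and $b:=n-a$, and define the germs
\[
Q:=F(a,p)^{-1}\circ F(a,x),\qquad Q':=F(-b,T^np)^{-1}\circ F(-b,T^nx).
\]
By the POO condition, $\Phi:=F(n,p)$ equals $F(-l,p)$. Thus $\Phi^{\pm1}$ satisfy (\ref{short}). As germs,
\begin{equation}\label{conj}
Q'\circ F(n,x)=\Phi\circ Q,\qquad Q\circ F(-n,T^nx)=\Phi^{-1}\circ Q'.
\end{equation}
We will show that $Q$ and $Q'$ are close to the identity. We have
\[
Q=q_0\circ q_1\circ\cdots\circ q_{a-1},\qquad q_j:=F(-j,T^jx)\circ E_j\circ F(j,x),
\]
where $E_j:=F(T^jp)^{-1}\circ F(T^jx)$. By Lemmas \ref{spec} and \ref{scale}, both $|E_j(Y)-Y|$ and $\|DE_j(Y)-I\|$ are at most $Cw_j$ on $B_3$.

\medskip
\noindent{\it Step 1: a single factor.} Let $Z\in U(j,x)$ have margin $\mu>2CLw_j$. Write $Y:=F(j,x)(Z)$ and $f:=F(-j,T^jx)$. By (a) and (c), the segment from $Y$ to $E_j(Y)$ lies in $U(-j,T^jx)$, with margin at least $\mu/2$. So $q_j$ is defined and holomorphic on the set of such $Z$, and
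\[
Dq_j(Z)-I=\big(Df(E_j(Y))\,DE_j(Y)-Df(Y)\big)\,DF(j,x)(Z).
\]
The induction hypothesis gives
\begin{equation}\label{q1}
|q_j(Z)-Z|\leq CLw_j,\qquad\|Dq_j(Z)-I\|\leq C_1w_j\,\mu^{-1/2}.
\end{equation}
If $\mu>4CLw_j$, then by (c) these estimates hold on the ball of radius $\mu/(2L)$ about $Z$, with $\mu/2$ in place of $\mu$. Cauchy's estimate yields
\begin{equation}\label{q2}
\|D^2q_j(Z)\|\leq C_2w_j\,\mu^{-3/2}.
\end{equation}
Here $C_1$ and $C_2$ depend only on $C$ and $L$.

\medskip
\noindent{\it Step 2: the composition.} Now let $Z\in U(n,x)$ have margin $\mu$. Put
\[
s_j:=r_j-r_n=\Lambda(w_j+\dots+w_{n-1})\leq1 .
\]
Define $Y_a:=Z$ and $Y_j:=q_j(Y_{j+1})$ for $j=a-1,\dots,0$. These points are well defined, by descending induction. Indeed, (\ref{q1}) gives
\[
|Y_{j+1}-Z|\leq CL\sum_{j<i<a}w_i\leq\frac{s_j}{8L}.
\]
By (b) and (c), $Y_{j+1}$ lies in $U(j,x)$ with margin at least $\mu+s_j/2$. This exceeds both $4CLw_j$ and $(\mu+s_j)/2$, so Step 1 applies at $Y_{j+1}$. Consequently, $Q$ extends holomorphically to $U(n,x)$. It takes values in $B_3$, because $|Q(Z)-Z|\leq CL/\Lambda<1$.

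Since $\Lambda w_j=s_j-s_{j+1}$, for every $\gamma>0$ we have
\[
\sum_{j<a}w_j(\mu+s_j)^{-\gamma}\leq\frac1\Lambda\int_0^1(\mu+s)^{-\gamma}\,ds .
\]
The integral is at most $2$ for $\gamma=1/2$, and at most $2\mu^{-1/2}$ for $\gamma=3/2$. We require $\Lambda\geq6\max\{C_1,C_2\}/\varepsilon$. Then (\ref{q1}) and (\ref{q2}) give
\[
\sum_{j<a}\|Dq_j(Y_{j+1})-I\|\leq\varepsilon,\qquad\sum_{j<a}\|D^2q_j(Y_{j+1})\|\leq\varepsilon\mu^{-1/2}.
\]
By the chain rule,
\begin{equation}\label{Q}
\|DQ(Z)-I\|\leq e^\varepsilon-1\leq2\varepsilon,\qquad\|D^2Q(Z)\|\leq e^{2\varepsilon}\varepsilon\mu^{-1/2}\leq2\varepsilon\mu^{-1/2}.
\end{equation}
The same argument in reversed time shows that $Q'$ extends to $U(-n,T^nx)$, takes values in $B_3$ and satisfies (\ref{Q}). In that case $E_j$ is replaced by $F(T^{n-1-j}p)\circ F(T^{n-1-j}x)^{-1}$, for $j<b$.

\medskip
\noindent{\it Step 3: closing the induction.} Write $G:=F(n,x)$. Since $U(n,x)$ is connected, the first identity in (\ref{conj}) holds on all of it. Differentiating once gives
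\[
\|DG\|\leq2M\,\frac{1+2\varepsilon}{1-2\varepsilon}\leq L .
\]
Differentiating twice gives
\[
DQ'\cdot D^2G=D^2\Phi(DQ,DQ)+D\Phi\cdot D^2Q-D^2Q'(DG,DG).
\]
The points $Z$ and $G(Z)$ have the same margin $\mu\leq2$. Hence
\[
\|D^2G\|\leq2\big(4\varepsilon+4M\varepsilon\mu^{-1/2}+2L^2\varepsilon\mu^{-1/2}\big)\leq18L^2\varepsilon\mu^{-1/2}\leq\mu^{-1/2}.
\]
The second identity in (\ref{conj}) gives the same bounds for $F(-n,T^nx)$. \fin

\paragraph{The solution.} The origin always has margin greater than $1$. By (c) and Lemma \ref{key}, {\it every $F(n,x)$ is holomorphic and $L$-Lipschitz on $B_{1/L}$}. We can now finish with Liv\v sic's classical argument.

Suppose that $\delta:=\dist(x,T^kx)<\delta_0$, and let $p$ be given by the closing property. For $|Z|<L^{-3}$, the points
\[
P_j:=F(k-j,T^jx)\big(F(j,p)(Z)\big),\qquad0\leq j\leq k,
\]
go from $P_0=F(k,x)(Z)$ to $P_k=Z$. The points $P_j$ and $P_{j+1}$ are the images under $F(k-j-1,T^{j+1}x)$ of two points of $B_{1/L}$ at distance $O(\omega(\dist(T^jx,T^jp)))$. By (\ref{sum}), there is a constant $C_3$ such that
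\begin{equation}\label{return}
|F(k,x)(Z)-Z|\leq C_3\,\Omega(\delta),\qquad|Z|<L^{-3}.
\end{equation}

Define $H(T^nx_0):=F(n,x_0)$ on $B_{L^{-4}}$, for $n\geq0$. These maps take values in $B_{L^{-3}}$, and $H(T^{n+k}x_0)=F(k,T^nx_0)\circ H(T^nx_0)$. By (\ref{return}), $H$ is well defined and $\Omega$-continuous on the orbit of $x_0$; pairs at distance at least $\delta_0$ are covered by boundedness. So $H$ extends to an $\Omega$-continuous map on $X$. The linear part of $H(x)$ is a limit of matrices whose inverses have norm at most $M$, hence $H(x)\in\Germ_d$. Equation (\ref{cohom}) holds on the orbit of $x_0$, and therefore everywhere. Undoing the rescaling completes the proof. \fin

\subsection{Sharpness of the hypotheses}\label{examples}

Let $\Sigma:=\{0,1\}^\Z$ and $(Tx)_i:=x_{i+1}$. For $x\neq y$, put $\dist(x,y):=e^{-N}$, where $N$ is the least $|i|$ with $x_i\neq y_i$.

\paragraph{The Dini condition.} We include a short proof of the first part of Theorem \ref{sharp} (compare \cite{JZ}). For $x\neq0^\infty$, let $\nu(x)$ be the least $|i|$ with $x_i=1$, and let $\varphi(x):=\sum_{j=1}^{\nu(x)}\omega(e^{-j})$. Put $f:=\varphi\circ T-\varphi$ away from $0^\infty$, and $f(0^\infty):=0$. Then $|f(x)|\leq\omega(e^{-\nu(x)})$.

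Let $\dist(x,y)=e^{-N}$. If $\nu(x)\leq N-3$, then $f(x)=f(y)$. Otherwise, $|f(x)-f(y)|\leq2\omega(e^{2-N})\leq16\,\omega(e^{-N})$. Thus $e^f$ is $\omega$-continuous, and it clearly satisfies the POO condition. If $x$ contains a single $1$, then $\varphi(T^nx)\to\infty$ because $\omega$ is not Dini. So the products are unbounded. \fin

\paragraph{A limit of coboundaries.} The next construction is in the spirit of the conjugation method of Anosov and Katok \cite{AK}. Define words of odd length by
\[
W_0:=1,\qquad W_{k+1}:=W_k\,0^{2k+1}\,W_k .
\]
The length of $W_k$ is $2^{k+2}-2k-3$. The two copies of $W_k$ in $W_{k+1}$ are centered at distance $i_k:=2^{k+1}-1$ from its center. We say that a word {\it occurs at $i$} in $x$ if it appears in $x$ with its center at position $i$.

Let $\Sigma_k$ be the set of $x$ in which $W_k$ occurs at $0$. If $x\in\Sigma_k$ and $k\geq1$, the origin is the center of a maximal run of $2k-1$ zeros. Hence the sets $\Sigma_k$, $k\geq0$, are pairwise disjoint.

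Put $\varphi_0(x):=x_0$, and let $\varphi_{k+1}(x)$ be the number of $i\in[-i_k,i_k)$ at which $W_{k+1}$ occurs. Each occurrence counted here covers the origin. The function $\sigma_k:=\varphi_{k+1}\circ T-\varphi_{k+1}$ is the difference of the indicators of occurrence of $W_{k+1}$ at $i_k$ and at $-i_k$. Therefore
\begin{equation}\label{sigma}
\sigma_k\in\{-1,0,1\},\quad\sigma_k=0\mbox{ off }\Sigma_k,\quad\sigma_k(x)\mbox{ depends only on }(x_i)_{|i|<2^{k+3}}.
\end{equation}

\begin{lema}\label{words}
Let $G_0,g_0,g_1,\dots$ be elements of a group, and put $G_{k+1}:=G_k^{-1}g_kG_k$. Define
\[
A(x):=G_0^{\,x_1-x_0}\,g(x),\qquad g(x):=\prod_{k\geq0}g_k^{\,\sigma_k(x)},
\]
where at most one factor of $g(x)$ is nontrivial. Then $A$ satisfies the POO condition, and for each $k$ there is $x$ with $A(2^{k+1},x)=G_k^{-1}$.
\end{lema}

\pf Let $H_k:=G_0^{\varphi_0}G_1^{\varphi_1}\cdots G_k^{\varphi_k}$ and $A_k(x):=H_k(Tx)H_k(x)^{-1}$. We claim that $H_k=G_k$ on $\Sigma_k$. This is clear for $k=0$. If $k\geq1$ and $x\in\Sigma_k$, consider an occurrence of $W_j$, $j\leq k$, that covers the origin. It begins and ends with $1$, so it contains the whole run of $2k-1$ zeros around the origin. This forces $j=k$ and the occurrence to be at $0$. So $\varphi_j(x)=0$ for $j<k$ and $\varphi_k(x)=1$, as claimed.

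By the claim and (\ref{sigma}),
\[
A_{k+1}(x)=A_k(x)\,H_k(x)\,G_{k+1}^{\,\sigma_k(x)}\,H_k(x)^{-1}=A_k(x)\,g_k^{\,\sigma_k(x)} .
\]
Thus $A=A_k$ along every orbit in which $W_{k+1}$ does not occur. A periodic point is either $0^\infty$ or has bounded runs of zeros, so it avoids $W_{k+1}$ for large $k$. This gives the POO condition. Finally, let $x$ consist of $W_k$, centered at $0$ and surrounded by zeros. Then $W_{k+1}$ does not occur, $H_k(x)=G_k$, and $H_k(T^{2^{k+1}}x)$ is the identity. \fin

\paragraph{The logarithmic integral.} Let $(\varepsilon_k)$ be a bounded sequence of positive numbers with $\sum2^{-k}\log\varepsilon_k>-\infty$. We choose the elements of Lemma \ref{words} in $\mathrm{SL}(2,\R)$. Suppose that $G_k-I$ is nilpotent of norm $a_k>0$. In a suitable orthonormal basis, $G_k$ has the form below, and we define $g_k$ in that basis:
\[
G_k=\begin{pmatrix}1&a_k\\0&1\end{pmatrix},\qquad
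g_k:=\begin{pmatrix}1&0\\\varepsilon_k&1\end{pmatrix},\qquad
G_{k+1}-I=\varepsilon_k\begin{pmatrix}-a_k&-a_k^2\\1&a_k\end{pmatrix}.
\]
So $G_{k+1}-I$ is nilpotent of norm $a_{k+1}=\varepsilon_k(1+a_k^2)$. If $a_0$ is large enough, then
\[
2^{-k}\log a_k\geq\log a_0+\sum_{j<k}2^{-j-1}\log\varepsilon_j\geq1\qquad\mbox{for all }k .
\]
We have obtained
\begin{equation}\label{growth}
\|g_k^{\pm1}-I\|=\varepsilon_k,\qquad\|G_k^{-1}\|\geq e^{2^k}.
\end{equation}

Now assume that $\mathcal I(\omega)>-\infty$, and take $\varepsilon_k:=\omega(\exp(-2^{k+3}))$. The series condition holds by monotonicity of $\omega$. Let $\dist(x,y)=e^{-N}$. By (\ref{sigma}), $\sigma_k(x)=\sigma_k(y)$ if $2^{k+3}\leq N$. For all other $k$, we have $\varepsilon_k\leq\omega(e^{-N})$. Hence $\|g(x)-g(y)\|\leq2\omega(e^{-N})$, and $A$ is $\omega$-continuous.

By Lemma \ref{words} and (\ref{growth}), $A$ satisfies the POO condition, and $\log\sup_x\|A(n,x)\|\geq n/2$ for $n=2^{k+1}$. By subadditivity, this inequality holds for all $n\geq1$. Letting $A$ act on the first two coordinates of $\C^d$ completes the proof of Theorem \ref{sharp}. \fin

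\paragraph{Diffeomorphisms of class $C^1$.} Kocsard and Potrie \cite{KP}, working with H\"older cocycles of $C^1$ diffeomorphisms, conjectured that Liv\v sic's theorem holds in every fiber dimension. The theorem of \cite{AKL} confirms this in class $C^{1+\beta}$. In class $C^1$ it fails.

\begin{prop}\label{C1}
Let $V$ be a closed manifold of dimension at least $2$. There is a Lipschitz $\mathrm{Diff}^1(V)$-valued cocycle over a transitive subshift of finite type that satisfies the POO condition and whose fiber derivatives grow exponentially. In particular, it is not a coboundary in $\mathrm{Diff}^1(V)$.
\end{prop}

\pf Work in a chart $\R^d\subset V$. Let $\widehat G_k,\widehat g_k$ be the matrices in (\ref{growth}) for $\varepsilon_k=\varepsilon_02^{-k}$, acting on the first two coordinates. Fix a unit vector $u$, and put $\delta_k:=\exp(-2^{k+3})$. Let $\chi$ be a smooth function supported in the ball of radius $1/2$ and equal to $1$ near $0$. For small $\varepsilon_0$, the series
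\[
h(z):=z+\sum_k\chi\big(\delta_k^{-1}z-u\big)\,(\widehat g_k-I)(z-\delta_ku)
\]
converges in $C^1$ to a compactly supported diffeomorphism. Its terms have disjoint supports. The map $h$ fixes $0$ and each $\delta_ku$, with derivatives $I$ and $\widehat g_k$ respectively.

Let $\theta_s$ be the flow of a smooth vector field on $V$ that equals $u$ on the unit ball. Then $g_k:=h^{-1}\theta_{-\delta_k}h\,\theta_{\delta_k}$ fixes $0$, with derivative $\widehat g_k$. Choose a smooth diffeomorphism $G_0$ fixing $0$ with derivative $\widehat G_0$, and apply Lemma \ref{words}. We get a cocycle $A$ satisfying the POO condition, with $DG_k(0)=\widehat G_k$. It factors as
\[
A(x)=G_0^{\,x_1-x_0}\circ\theta_{s_3(x)}\circ h^{-1}\circ\theta_{s_2(x)}\circ h\circ\theta_{s_1(x)} .
\]
Here $(s_1,s_2,s_3)$ equals $(\delta_k,-\delta_k,0)$ where $\sigma_k=1$, equals $(0,\delta_k,-\delta_k)$ where $\sigma_k=-1$, and vanishes elsewhere. By (\ref{sigma}), the $s_i$ are Lipschitz, so each of the six factors is a Lipschitz map from $\Sigma$ to $\mathrm{Diff}^1(V)$.

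Apply these factors one at a time on the six levels of the tower of height $6$ over $T$. This tower is a transitive subshift of finite type. The resulting cocycle is Lipschitz and satisfies the POO condition. Its products of length $6\cdot2^{k+1}$ include $G_k^{-1}$, whose derivative at $0$ has norm at least $e^{2^k}$. \fin

\end{document}
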